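\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{slashed}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cKO}{\mathcal{KO}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\Dirac}{\slashed{D}}
\newcommand{\Cl}{C\ell}
\DeclareMathOperator{\KO}{KO}
\DeclareMathOperator{\KKO}{KKO}
\DeclareMathOperator{\DK}{DK}
\DeclareMathOperator{\Ind}{Ind}
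\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prop}{Prop}

\title{A short proof that wide bands detect the Rosenberg index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kubota's theorem, conjectured by Zeidler, that infinite $\cKO$-width forces the Rosenberg index of a closed spin manifold to be non-zero. If the index vanishes, the normalized Dirac operator stably has an invertible perturbation of finite propagation. This perturbation replaces positive scalar curvature in the Callias operator proof of the band width inequality. The same argument covers cube-like domains, and complete manifolds whose universal covering is uniformly $1$-connected and has bounded geometry. An example shows that the last condition cannot be omitted.
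\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a closed spin manifold of dimension $d$ with fundamental group $\Gamma$. Its Rosenberg index $\alpha_\Gamma(M)\in\KO_d(C^*\Gamma)$ obstructs metrics of positive scalar curvature (psc) \cite{Ros83}. For a complete manifold it is replaced by the equivariant coarse index $\Ind_\Gamma(\Dirac_{\tM})\in\KO_d(C^*(\tM)^\Gamma)$ of the universal covering. All group C*-algebras and Roe algebras in this paper are the maximal ones. Schick has proposed that every psc obstruction obtained from Dirac operators should be detected by the Rosenberg index \cite[Conjecture 1.5]{Sch14}.

Gromov's band width inequality \cite{Gro18} provides a test case. A \emph{band} is a compact connected Riemannian manifold $V$ whose boundary components are divided into two non-empty parts $\partial_\pm V$, and its \emph{width} is $\dist(\partial_-V,\partial_+V)$. Zeidler \cite{Zei22} and Cecchini \cite{Cec20} used Callias operators to bound the width of a psc spin band for which $\partial_+V$ has non-zero higher index; see also Guo--Xie--Yu \cite{GXY20}. Hence the following property of a closed manifold is a psc obstruction.

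\begin{defn}[\cite{Zei22,Kub21}]
A spin band $V$ with fundamental group $\pi$ belongs to the class $\cKO$ if $\Ind_\pi(\Dirac_{\partial_+\tV})\neq0$ in $\KO_{*}(C^*\pi)$. A complete $d$-manifold $M$ has \emph{infinite $\cKO$-width} if there are arbitrarily wide $d$-dimensional bands of this class which immerse isometrically in $M$.
\end{defn}

Zeidler conjectured that infinite $\cKO$-width implies $\alpha_\Gamma(M)\neq0$ \cite[Conjecture 4.12]{Zei22}. Kubota \cite{Kub21} proved this, and treated non-compact manifolds by means of the following condition.

\begin{defn}
A metric space is \emph{uniformly $1$-connected} if for each $r>0$ there is $\varphi(r)\geq r$ such that, for all points $p$, the loops in the ball $B_r(p)$ contract in $B_{\varphi(r)}(p)$.
\end{defn}

Our purpose is to give a simpler proof of his theorem. By \emph{bounded geometry} we mean bounded sectional curvature and positive injectivity radius.

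\begin{thm}[{cf.\ \cite[Theorem 1.3]{Kub21}}]\label{thm:main}
Let $M$ be a complete spin manifold such that $\tM$ is uniformly $1$-connected and has bounded geometry. If the $\cKO$-width of $M$ is infinite, then $\Ind_\Gamma(\Dirac_{\tM})\neq0$.
\end{thm}

\begin{cor}\label{cor:main}
Every closed spin manifold $M$ of infinite $\cKO$-width has $\alpha_\Gamma(M)\neq0$.
\end{cor}

Theorem \ref{thm:main} differs in one respect from the statement printed in \cite{Kub21}, which does not list bounded geometry. That paper uses a coarse form of it implicitly, by defining the maximal norm through \cite{GWY08}. A hypothesis of this kind is unavoidable: \emph{without one the statement is false}, and even the coarse form does not suffice (Proposition \ref{prp:example}). Under the coarse form alone, our proof still applies whenever the immersions have the injectivity property on which the lifting in \cite{Kub21} relies (Proposition \ref{prp:coarse}). For closed manifolds there is no difference between the statements.

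The proof goes as follows. A finite propagation operator on $\tM$ can be lifted to any immersed band, away from the boundary. The norms of the lifts define a C*-seminorm, which is automatically dominated by the maximal norm. So if the index vanishes, the normalized Dirac operator has, after stabilization, a finite propagation perturbation $T$ with $T^2$ close to $1$ deep inside every band. On a wide band we add to $T$ a slowly varying potential. Squaring shows that the resulting operator is invertible, while its index is that of $\partial_+V$.

The idea of lifting operators and appealing to maximality is Kubota's, and has precursors in \cite{HS06,GWY08}. The potential is a bounded version of the one in \cite{Zei22,Cec20}. That a vanishing index yields an invertible perturbation is a familiar principle; see for instance \cite{LP03}. The gain from combining these ideas is that we work with one operator on one band. The proof in \cite{Kub21}, the only one we know of, lifts the whole extension $C^*\to D^*\to Q^*$ to a sequence of bands modulo their boundaries, computes the K-theory of the asymptotic boundary algebras, and follows the Dirac class through the resulting diagram. None of these steps is needed here.

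The potential may just as well be $\bR^m$-valued. This gives Kubota's second theorem with no induction over faces. It concerns the domains that occur in the cube inequality of Gromov \cite{Gro19} and Wang--Xie--Yu \cite{WXY21}; the definitions are recalled in Section \ref{section:cube}.

\begin{thm}[{cf.\ \cite[Theorem 1.5]{Kub21}}]\label{thm:main2}
Let $M$ be a complete spin manifold such that $\tM$ is uniformly $1$-connected and has bounded geometry. If the $\cKO_m$-multiwidth of $M$ is infinite for some $m$, then $\Ind_\Gamma(\Dirac_{\tM})\neq0$.
\end{thm}

\begin{cor}\label{cor:main2}
Every closed spin manifold $M$ of infinite $\cKO_m$-multiwidth has $\alpha_\Gamma(M)\neq0$.
\end{cor}

\section{Proof of Theorem \ref{thm:main}}\label{section:main}
Throughout this section $\tM$ is uniformly $1$-connected and has bounded geometry. This holds when $M$ is closed, which gives the two corollaries. Indeed, up to the action of $\Gamma$, all $r$-balls then lie in one compact connected submanifold of $\tM$, and its finitely generated fundamental group dies in a larger compact set.

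\subsection{Balls in an immersed domain}
A \emph{domain} is a compact connected Riemannian $d$-manifold $V$ with corners, together with an isometric immersion $f\colon V\to M$. We write $\pi=\pi_1(V)$ and lift $f$ to a map $\tf\colon\tV\to\tM$ of universal coverings. The \emph{depth} of a point of $V$ or $\tV$ is its distance from the boundary, and $P_R$ is the characteristic function of the points of depth $>R$.

We give $V$ the spin structure pulled back from $M$. Any other choice changes the indices in question only by a sign and by the automorphism of $C^*\pi$ associated with a character $\pi\to\{\pm1\}$.

\begin{lem}\label{lem:loops}
For every $r$ there is $L$ such that each based loop of length $\leq r$ in $\tM$ contracts through based loops of length $\leq L$.
\end{lem}
\begin{proof}
Fix $\delta>0$ such that all exponential maps are $2$-bi-Lipschitz on balls of radius $10\delta$. A \emph{small move} replaces an arc of a loop by another with the same ends, the two having total length $<10\delta$. Radial contraction realizes it by a homotopy with a bounded increase of length. So it suffices to bound the number of small moves needed to contract a loop $\ell$ of length $\leq r$.

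Let $Z\subset\tM$ be a maximal $\delta$-separated set containing the base point $p$. The subsets of $Z\cap B_{\varphi(r)+\delta}(p)$ of diameter $<3\delta$ form a simplicial complex $K$, whose edges we realize by minimal geodesics. Cut $\ell$ into at most $r/\delta+1$ arcs shorter than $\delta$, and move the cut points to nearest points of $Z$. Boundedly many small moves thus turn $\ell$ into an edge loop $\ell'$. Doing the same to the vertices of a finely triangulated null-homotopy in $B_{\varphi(r)}(p)$ shows that $\ell'$ contracts in $K$.

By bounded geometry, the number of vertices of $K$ is bounded in terms of $r$. Hence only finitely many pairs $(K,\ell')$ occur up to isomorphism, and $\ell'$ contracts by a bounded number of moves across edges and triangles. These moves are small.
\end{proof}

\begin{lem}\label{lem:balls}
For every $r$ there is $R$ such that, for every domain $V$ and every $y\in\tV$ of depth $>R$, the map $\tf$ is an isometry from $B_r(y)$ onto $B_r(\tf(y))$.
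\end{lem}
\begin{proof}
Paths that start at $\tf(z)$ and are shorter than the depth of $z$ lift uniquely to paths starting at $z$, continuously in families. Take $L$ for loops of length $\leq6r$ and put $R=L+3r$. Path lifting gives surjectivity.

Suppose that $y_1,y_2\in B_{3r}(y)$ have the same image. A path of length $<6r$ from $y_1$ to $y_2$ projects to a loop, whose contraction lifts. The end point of the lift stays in a discrete fibre, so $y_1=y_2$. Finally, if $y_1,y_2\in B_r(y)$, a minimal geodesic between their images lifts to a path in $B_{3r}(y)$ starting at $y_1$. By injectivity it ends at $y_2$, so $\tf$ preserves their distance.
\end{proof}

\subsection{A seminorm on finite propagation operators}
All algebras are graded and Real, and all elements representing K-theory classes are real. Let $S$ be the $\Cl_{d,0}$-linear spinor bundle. Let $\cA$ be the $*$-algebra of all bounded, $\Gamma$-invariant, $\Cl_{d,0}$-linear operators of finite propagation on $L^2(\tM,S)$, and $\cJ$ the ideal of locally Hilbert--Schmidt ones. (Locally compact ones would serve equally well.) The maximal C*-completion of $\cJ$ is $C^*(\tM)^\Gamma\otimes\Cl_{d,0}$.

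Given $T\in\cA$, put $r=\Prop(T)+1$ and let $R_T$ be the constant of Lemma \ref{lem:balls} for the radius $10r$. If $y\in\tV$ has depth $>R_T$, the isometry $B_{4r}(y)\cong B_{4r}(\tf(y))$ lets $T$ act on sections supported in $B_{3r}(y)$. When $B_{3r}(y)$ meets another such ball $B_{3r}(y')$, the two actions agree on the overlap, since both take place in $B_{10r}(y)$. They therefore patch to a $\pi$-invariant operator $\widetilde T$, and we set
\[
T_V:=P_{R_T}\widetilde TP_{R_T}.
\]
Its propagation is less than $r$. Computing in a single ball, we obtain
\begin{equation}\label{eq:hom}
(T^*)_V=(T_V)^*,\qquad (\lambda T+T')_VP_R=(\lambda T_V+T'_V)P_R,\qquad (TT')_VP_R=T_VT'_VP_R
\end{equation}
and $1_VP_R=P_R$, for all $R$ beyond a bound that depends on $T,T'$ but not on $V$.

Let $\cL=\tV\times_\pi C^*\pi$ be the Mishchenko bundle. A bounded fundamental domain $\Omega\subset\tV$ identifies the Hilbert module $H_V:=L^2(V,S\otimes\cL)$ with $L^2(\Omega,S)\otimes C^*\pi$, and $T_V$ with a finite sum $\sum_{g\in\pi}T_g\otimes g$. From now on we regard $T_V$ as an adjointable operator on $H_V$. If $T\in\cJ$, then each $T_g$ is compact, and so is $T_V$.

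\begin{lem}\label{lem:bound}
There is a constant $C_T$ such that, for all domains $V$ and continuous $\psi\colon V\to\bR$,
\[
\|T_V\|\leq C_T,\qquad \|[T_V,\psi]\|\leq C_T\osc(\psi),\qquad\text{where }\osc(\psi):=\sup_{\dist(y,z)\leq2r}|\psi(y)-\psi(z)|.
\]
\end{lem}
\begin{proof}
Represent $C^*\pi$ faithfully on a Hilbert space $\cH$. The norms can be computed on $\pi$-equivariant sections $u=P_{R_T}u$ of $S\otimes\cH$ over $\tV$, with $\|u\|^2=\int_V|u|^2$. Let $(Q,c)$ be either $(T_V,\|T\|)$ or $([T_V,\psi],2\|T\|\osc(\psi))$. Then
\begin{equation}\label{eq:local}
\int_{B_r(z)}|Qu|^2\leq c^2\int_{B_{2r}(z)}|u|^2\qquad\text{for all }z\in\tV.
\end{equation}
Indeed, the left side vanishes unless $B_r(z)$ contains a point $y$ of depth $>R_T$. In that case it involves only the restriction of $u$ to $B_{2r}(z)\subset B_{3r}(y)$, where $T_V$ is a compression of $T\otimes1$. In the commutator, replace $\psi$ by $\psi-\psi(z)$.

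Both sides of \eqref{eq:local} are $\pi$-invariant in $z$. Integrating over $z\in V$ and using Fubini's theorem gives
\[
\|Qu\|^2\inf_{p\in\tM}\vol B_r(p)\leq c^2\|u\|^2\sup_{p\in\tM}\vol B_{2r}(p).
\]
By bounded geometry, the infimum is positive and the supremum is finite.
\end{proof}

Taking the supremum over all domains, we can now define the finite quantity
\begin{equation}\label{eq:seminorm}
\|T\|_\infty:=\lim_{R\to\infty}\ \sup_V\|T_VP_R\|.
\end{equation}
It is a C*-seminorm on $\cA$. This follows from \eqref{eq:hom}, which for large $R$ gives
\[
(T'T)_VP_R=(T'_VP_{R-r})(T_VP_R),\qquad \|T_VP_R\|^2=\|P_R(T^*T)_VP_R\|\leq\|(T^*T)_VP_R\|.
\]
It is invariant under the grading and the conjugation. Let $A$ be the Hausdorff completion of $\cA$, and $J\subset A$ the closure of the image of $\cJ$. Everything above applies to matrices, where \eqref{eq:seminorm} gives the norm of $M_k(A)$. By maximality, the map $\cJ\to J$ extends to a surjection
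\begin{equation}\label{eq:max}
C^*(\tM)^\Gamma\otimes\Cl_{d,0}\to J.
\end{equation}

\subsection{The coarse index and a Callias operator}
Choose an odd function $\chi\colon\bR\to[-1,1]$ with $\chi(+\infty)=1$ whose derivative has Fourier transform in $C_c^\infty(-1,1)$. Then $F:=\chi(\Dirac_{\tM})\in\cA$ is odd and self-adjoint, and $F^2-1\in\cJ$.

We describe its index in van Daele's picture of K-theory \cite{vD88}; see \cite[Section 2.1 and Proposition 5.9]{BKR20} for the comparison with Kasparov's. Call an odd self-adjoint unitary a \emph{symmetry}. Let $B$ be a unital C*-algebra with a symmetry $e$ homotopic to $-e$. The homotopy classes of symmetries in the algebras $M_k(B)$, stabilized by $a\mapsto a\oplus e$, form a group $\DK(B)$. For each ideal $I$ there is a natural exact sequence
\begin{equation}\label{eq:exact}
\DK(B)\to\DK(B/I)\xrightarrow{\ \partial\ }\KO_0(I).
\end{equation}
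If $b\in B$ is odd and self-adjoint with $b^2-1\in I$, its index is $\partial[b]$. This depends only on $b$ as a multiplier of $I$. The class $\Ind_\Gamma(\Dirac_{\tM})$ is the index of $F$ for $I=C^*(\tM)^\Gamma\otimes\Cl_{d,0}$.

A base point $e$ exists in $\cA$. To see this, cut $M$ into countably many Borel sets of positive measure, each in an evenly covered ball of radius $\leq1$. Over each of them the $L^2$-spinors form a copy of $\ell^2\otimes\Cl_{d,0}$. Acting on all lifts of all pieces embeds $\mathbb B(\ell^2)\otimes\Cl_{d,0}$ unitally in $\cA$. This subalgebra contains two anticommuting symmetries $e,e'$, and $e\cos t+e'\sin t$ joins $e$ to $-e$.

\begin{lem}\label{lem:perturb}
If $\Ind_\Gamma(\Dirac_{\tM})=0$, there is an odd self-adjoint $T\in M_k(\cA)$, for some $k$, such that
\[
T-(F\oplus e\oplus\dots\oplus e)\in M_k(\cJ)\qquad\text{and}\qquad\|T^2-1\|_\infty<1/2.
\]
\end{lem}
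\begin{proof}
The surjection \eqref{eq:max} is compatible with multiplication by $\cA$, so the index of $F$ in $\KO_0(J)$ vanishes. By \eqref{eq:exact}, some $F_k:=F\oplus e\oplus\dots\oplus e$ is homotopic, as a symmetry of $M_k(A/J)$, to the image of a symmetry of $M_k(A)$. Homotopic symmetries are conjugate by an element of the identity component of the even unitary group, and such elements lift. Hence $F_k+K$ is a symmetry of $M_k(A)$ for some $K\in M_k(J)$. Approximate $K$ by an odd self-adjoint element of $M_k(\cJ)$.
\end{proof}

Next we recall how the index of a submanifold arises as a pairing. Let $V^\circ$ be the interior of a domain, and $[\Dirac_V]\in\KKO(C_0(V^\circ),C^*\pi\otimes\Cl_{d,0})$ the class of its Dirac operator twisted by $\cL$. A continuous map $x\colon(V,\partial V)\to(\bR^m,\bR^m\setminus0)$ pulls back the Bott class $\beta$ to $\KO_0(C_0(V^\circ)\otimes\Cl_{0,m})$. The Kasparov product
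\[
\ind(V,x):=x^*\beta\otimes_{C_0(V^\circ)}[\Dirac_V]\in\KO_{d-m}(C^*\pi)
\]
depends only on the homotopy class of $x$ as a map of pairs.

\begin{lem}\label{lem:tube}
Let $U\cong N\times(-1,1)^m$ be an open subset of $V^\circ$, with $N$ a closed manifold. If $x$ is the second projection on $U$ and has no zeros outside $U$, then $\ind(V,x)=\pm\Ind_\pi(\Dirac_{\widetilde N})$, where $\widetilde N$ is the preimage of $N\times\{0\}$ in $\tV$.
\end{lem}
\begin{proof}
The class $x^*\beta$ is the extension by zero of the class $1\times\beta$ on $U$. Dirac classes restrict to Dirac classes on open subsets, are independent of the metric, and are multiplicative; moreover $\beta\otimes[\Dirac_{\bR^m}]=\pm1$ \cite[Chapters 10 and 11]{HR00}. Since $\cL|_U$ is pulled back from $N$, the pairing is, up to sign, the index of $\Dirac_N$ twisted by $\cL|_N$. This is $\Ind_\pi(\Dirac_{\widetilde N})$.
\end{proof}

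Both theorems follow from the next proposition.

\begin{prp}\label{prp:key}
Suppose that $\Ind_\Gamma(\Dirac_{\tM})=0$, and fix $m\geq1$. There is $w>0$ with the following property. If $V$ is a domain and $x\colon V\to\bR^m$ is a $1/w$-Lipschitz map with $|x|\leq1$ everywhere and $|x|=1$ at depth $\leq w$, then $\ind(V,x)=0$.
\end{prp}
\begin{proof}
We take $w$ large, independently of $V$ and $x$. Let $\epsilon_1,\dots,\epsilon_m$ be the anticommuting symmetries that generate $\Cl_{0,m}$. For an odd self-adjoint $T\in M_k(\cA)$, define an odd self-adjoint operator on $H_V^{\oplus k}\mathbin{\hat\otimes}\Cl_{0,m}$ by
\[
G(T):=X+\rho T_V\rho,\qquad X:=\sum_jx_j\epsilon_j,\qquad\rho:=(1-|x|^2)^{1/4}.
\]
Since $X^2+\rho^4=1$ and $T_V$ anticommutes with each $\epsilon_j$, we have
\begin{equation}\label{eq:square}
G(T)^2-1=\rho^3(T_V^2-1)\rho+\rho[T_V,\rho^2]T_V\rho+\sum_j\epsilon_j\rho[x_j,T_V]\rho.
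\end{equation}
Suppose that $\|T^2-1\|_\infty<1/2$. As $\rho=P_w\rho$, the first term on the right has norm $<1/2$ for large $w$, by \eqref{eq:hom} and \eqref{eq:seminorm}. The other terms tend to $0$ uniformly as $w\to\infty$ by Lemma \ref{lem:bound}, because $\osc(x_j)\leq2r/w$ and $\osc(\rho^2)\leq(4r/w)^{1/2}$. Thus $G(T)$ is invertible for large $w$.

On the other hand, $G(F)$ is a Kasparov cycle representing $\ind(V,x)$. Indeed, make $V^\circ$ complete by changing the metric at depth $<1$, and let $D'$ be the resulting $\cL$-twisted Dirac operator. Identify its module of sections with $H_V$ by a bundle map that is the identity at depth $\geq1$. Then $\chi(D')$ represents $[\Dirac_V]$, and the self-adjoint contraction $X$ represents $x^*\beta$. The standard formula for the Kasparov product \cite[Proposition 18.10.1]{Bla98} says that their product is represented by $X+(1-X^2)^{1/2}\chi(D')$. Modulo compact operators this is $X+\rho\chi(D')\rho$, which equals $G(F)$ by the unit propagation speed of the wave equation.

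Now take $T$ from Lemma \ref{lem:perturb}. For large $w$, both $G(T)$ and $G(e)$ are invertible, and $G(T)$ is a compact perturbation of $G(F)\oplus G(e)\oplus\dots\oplus G(e)$. Hence $G(F)$ has index zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\Ind_\Gamma(\Dirac_{\tM})=0$, and take $w$ from Proposition \ref{prp:key} with $m=1$. Let $V$ be an immersed band of width $\geq4w$, and let $x$ be the truncation to $[-1,1]$ of $\dist(\cdot,\partial_-V)/w-2$. The proposition gives $\ind(V,x)=0$. As $x=\pm1$ on $\partial_\pm V$, it is linearly homotopic to a function that falls from $1$ to $-1$ across a collar of $\partial_+V$ and equals $-1$ elsewhere. By Lemma \ref{lem:tube}, $\Ind_\pi(\Dirac_{\partial_+\tV})=0$. So all immersed bands of class $\cKO$ have width less than $4w$.
\end{proof}

\section{Cube-like domains and the Rosenberg index}\label{section:cube}
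\begin{defn}[{\cite[Section 3]{Kub21}}]
A \emph{$\square^m$-domain} is a compact connected Riemannian manifold with corners $V$ whose codimension one faces $\partial_{j,\pm}V$, $1\leq j\leq m$, are the preimages of those of $[-1,1]^m$ under a face-preserving smooth map. Its \emph{multiwidth} is $\min_j\dist(\partial_{j,-}V,\partial_{j,+}V)$. It belongs to the class $\cKO_m$ if it is spin and its codimension $m$ corner $V_\pitchfork:=\bigcap_j\partial_{j,+}V$ satisfies $\Ind_\pi(\Dirac_{\tV_\pitchfork})\neq0$, where $\tV_\pitchfork$ is the preimage of $V_\pitchfork$ in $\tV$. The \emph{$\cKO_m$-multiwidth} of $M$ is the supremum of the multiwidths of such $V$ of dimension $d$ that immerse isometrically in $M$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Suppose that $\Ind_\Gamma(\Dirac_{\tM})=0$, take $w$ from Proposition \ref{prp:key}, and let $V$ be an immersed $\square^m$-domain of multiwidth $\geq4\sqrt m\,w$. Let $t_j$ be the truncation to $[-1,1]$ of $\dist(\cdot,\partial_{j,-}V)/(\sqrt m\,w)-2$, and put $t=(t_1,\dots,t_m)$. The proposition applies to $x:=t/\max(1,|t|)$, so $\ind(V,x)=0$.

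Choose defining functions $s_j\geq0$ for the faces $\partial_{j,+}V$. Scale them so that $s_j\geq2$ on $\partial_{j,-}V$ and so that $\{s_1,\dots,s_m<2\}$ is a collar $V_\pitchfork\times[0,2)^m$ with coordinates $s_j$. Put $x'=(1-s_1,\dots,1-s_m)$. Both $x_j$ and $x'_j$ have the sign $\pm$ on $\partial_{j,\pm}V$, so the linear homotopy from $x$ to $x'$ has no zeros on $\partial V$. Lemma \ref{lem:tube}, applied to $x'$, gives $\Ind_\pi(\Dirac_{\tV_\pitchfork})=0$.
\end{proof}

\section{The bounded geometry assumption}\label{section:bg}
This section is not needed for the proofs above. Say that $\tM$ has \emph{coarse bounded geometry} if, for some $s>0$, each $r$-ball is covered by a number of $s$-balls that depends only on $r$. This is the setting of \cite{GWY08}. As in \cite{Kub21}, we take the maximal norm to be defined whenever we speak of the maximal index.

\begin{prp}\label{prp:coarse}
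Assume only that $M$ is complete and spin and that $\tM$ has coarse bounded geometry. Then Theorems \ref{thm:main} and \ref{thm:main2} hold with the width measured over any family of domains that satisfies the conclusion of Lemma \ref{lem:balls}. If $\tM$ is uniformly $1$-connected, the domains embedded in coverings of $M$ form such a family.
\end{prp}
\begin{proof}
Take the supremum in \eqref{eq:seminorm} over the given family. After Lemma \ref{lem:balls}, the assumptions on $\tM$ were used only to bound volumes in Lemma \ref{lem:bound}. Let $Z\subset\tM$ be the preimage of a maximal $2s$-separated subset of $M$, and let $\mu$ be the $\Gamma$-invariant measure that gives $z\in Z$ the mass $1/\#(Z\cap B_{2s}(z))$. The set $Z\cap B_{2s}(z)$ lies in one orbit, so it has mass $1$. Hence all $s$-balls have mass $\leq1$ and all $4s$-balls have mass $\geq1$. Now use $r=\Prop(T)+4s$, and integrate \eqref{eq:local} against the pull-back of $\mu$.

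If $V$ is embedded in a covering of $M$, then $\tf$ is a covering onto its image. This image contains $B_R(\tf(y))$ when $y$ has depth $>R$. So the null-homotopies given by uniform $1$-connectedness lift, and the proof of Lemma \ref{lem:balls} applies.
\end{proof}

For a general immersion, a null-homotopy inside the image of $\tf$, which is what \cite[Lemma 2.1]{Kub21} provides, need not lift to $\tV$. This is why we controlled lengths in Lemma \ref{lem:loops}, and it leads to the following example.

\begin{prp}\label{prp:example}
There is a complete Riemannian manifold $M$, diffeomorphic to $\bR^3$ and quasi-isometric to a ray, which is uniformly $1$-connected, has infinite $\cKO$-width, and has vanishing maximal coarse index.
\end{prp}
\begin{proof}
By a theorem of Gromov and Buser--Gromoll \cite{BG88} (see also \cite{Bav87}), for each $n\geq1$ there is a Riemannian $3$-sphere $\Sigma_n$ with diameter $\leq1$ and sectional curvature $\leq n^{-2}$. By Rauch's comparison theorem, its exponential map at any point is an immersion on the ball of radius $n$, and shrinks lengths there by a factor of at most $2$. Fix a copy of $T^2\times[-1,1]$ in the Euclidean unit ball, dilate it by $n$, and pull back the metric. We obtain bands $W_n$, isometrically immersed in $\Sigma_n$, of width $\geq cn$ for a fixed $c>0$.

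Choose a small geodesic ball $O_n\subset\Sigma_n$ about a point outside the image of $\partial W_n$. Its preimage is a finite disjoint union of copies of $O_n$ in the interior of $W_n$. Shrink it until the intrinsic diameters of their boundary spheres add up to less than $1$, and the disc $\Delta_n:=\Sigma_n\setminus O_n$ has diameter $\leq2$.

Start with $\bR^3$ with a cylindrical end $S^2\times[0,\infty)$. At each height $n\geq1$, remove a ball of radius $1/10$ and attach $\Delta_n$ along a neck of uniformly bounded diameter. The result $M$ is complete and quasi-isometric to a ray. The part of $M$ below a half-integer height, or between two such heights, is simply connected. Hence $M$ is uniformly $1$-connected. The maximal Roe algebra of a ray equals the reduced one \cite{SW13}, whose K-theory vanishes by an Eilenberg swindle \cite[Section 6.4]{HR00}. So the index of $M$ is zero.

Let $Q_n\cong S^2\times[0,1]$ be the closure of the part of $M\setminus\Delta_n$ below height $2n+3/2$. Replace each copy of $O_n$ in $W_n$ by a copy of $Q_n$, and add the new boundary spheres to $\partial_-$. This gives a band $V_n$ isometrically immersed in $M$. The torus $\partial_+V_n$ carries $\pi_1(V_n)=\bZ^2$ and has non-zero Rosenberg index, so $V_n$ is of class $\cKO$.

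A path from $\partial_+V_n$ to a new boundary sphere crosses a copy of $Q_n$, so it has length $\geq n$. Given a path from $\partial_+V_n$ to $\partial_-W_n$, consider each gluing sphere in turn, and replace the part between the first and last visit by a shortest path in that sphere. This produces a path in $W_n$ and adds less than $1$ to the length. Hence $V_n$ has width $\geq\min(n,cn-1)$.
\end{proof}

\end{document}
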